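\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\FMan}{\mathfrak{FMan}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\PreLie}{\mathrm{PreLie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
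\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{E}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bbm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ot}{\otimes}
\newcommand{\ac}{\textup{!`}}

\begin{document}

\title[Homotopy $F$-manifold algebras]{The minimal model and deformation theory of $F$-manifold algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the minimal model of the operad $\FMan$ of $F$-manifold algebras. The Hertling--Manin relation is cubic, so Koszul duality does not apply. The generators of the model were identified by Dotsenko, but its differential has remained undetermined. We give it in every arity as a finite sum over binary trees, and prove that it defines a resolution of symmetric operads. This yields homotopy $F$-manifold algebras, an $L_\infty$-algebra controlling simultaneous deformations of the product and the bracket, and a cohomology theory. For every Lie algebra we obtain a graded Lie bracket of Fr\"olicher--Nijenhuis type whose Maurer--Cartan elements are the $F$-manifold products. Finally, a one-parameter deformation of the differential resolves the pre-Lie operad and places the obstructions to pre-Lie quantization in the third cohomology group.
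\end{abstract}

\subjclass[2020]{17B56, 17D25, 18M70, 53D45}
\keywords{Cohomology, deformation complex, $F$-manifold algebra, Hertling--Manin relation, minimal model, operad, pre-Lie algebra}

\maketitle
\tableofcontents

\section*{Introduction}

An $F$-manifold algebra is a vector space with a commutative associative product $\circ$ and a Lie bracket $[-,-]$ that satisfy the Hertling--Manin relation
\[
P_{a\circ b}(y,z)=a\circ P_b(y,z)+b\circ P_a(y,z),
\]
where $P_a(y,z)=[a,y\circ z]-[a,y]\circ z-y\circ[a,z]$. Hertling and Manin \cite{HM99} found this relation on the vector fields of a Frobenius manifold and took it as the definition of an $F$-manifold. It is the integrability condition for a multiplication on the tangent bundle, as the Nijenhuis relation is for an endomorphism. For its role in singularity theory, see \cite{Her02}.

Manin raised the question of understanding the corresponding operad $\FMan$, which is cubic and so lies outside Koszul duality theory; see the introduction of \cite{Dot19}. Dotsenko \cite{Dot19} proved that $\FMan$ is the associated graded operad of the pre-Lie operad. Liu, Sheng and Bai \cite{LSB20} studied $F$-manifold algebras as semi-classical limits of pre-Lie algebras. Dotsenko and Flynn-Connolly \cite{DF} showed that $\FMan$ is a free right Lie module, and Laubie \cite{Lau24} embedded it into the operad of pre-Lie commutative algebras. Recent constructions of examples can be found in \cite{PS26}.

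To define homotopy $F$-manifold algebras, or to write down the deformation complex of an $F$-manifold algebra, one needs a resolution of $\FMan$ together with its differential. Two earlier works come closest to this. Merkulov \cite{Mer04} introduced $F_\infty$-manifolds, starting from homotopy Gerstenhaber algebras. His definition keeps the Lie bracket strict, and asks that an extension of the Hertling--Manin tensor to $C_\infty$-structures vanish in cohomology; the correction terms of this extension are left implicit. Dotsenko \cite{Dot19} found the minimal model of the simpler operad in which the Hertling--Manin relation is replaced by $[a\circ b,y\circ z]=0$. In his concluding remarks he sketched a perturbation argument, modelled on \cite{DK13}, showing that $\FMan$ has a minimal resolution with the same generators as a shuffle operad. That argument gives no formula for the differential, and to our knowledge none has been found since.

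For Nijenhuis associative algebras, which are also defined by a cubic relation, the analogous problem was solved by Song, Wang, Zhang and Zhou \cite{SWZZ24}, building on \cite{WZ24}; see \cite{SWZZ25,CWZ26} for Lie algebras. Their strategy is to write down a Koszul dual homotopy cooperad first. One then weights the trees so that the leading terms of the differential are those of a complex already known to be a resolution. The $L_\infty$-algebra of deformations is read off afterwards.

In this paper we carry out that strategy for $\FMan$. We determine the differential (Definition~\ref{def:diff}) and prove that it gives the minimal model (Theorem~\ref{thm:main}). Both steps need new input. In place of the brace formula of \cite{SWZZ24} we use a derivation of a free Gerstenhaber algebra. That such derivations know about the Hertling--Manin relation is Merkulov's observation \cite{Mer04}. We construct ours by the recursion that Fedosov \cite{Fed94} used to build flat connections. In place of a monomial order we use a filtration that sees only the lowest layer of a tree, combined with an induction on the arity. Its leading terms are those of Dotsenko's simpler operad. The proof does not rely on the results of \cite{Dot19}.

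The sections are arranged as follows. Section~\ref{sec:1} recalls $F$-manifold algebras. In Section~\ref{sec:2} we set up the formal calculus, and define the Hertling--Manin bracket and the cohomology of $F$-manifold products. Section~\ref{sec:3} constructs the Koszul dual homotopy cooperad, and Section~\ref{sec:4} shows that its cobar construction is the minimal model. Section~\ref{sec:5} derives the deformation complex and justifies the definitions of Section~\ref{sec:2}. In Section~\ref{sec:6} we deform the minimal model into a resolution of the pre-Lie operad.

We work over a field $\bfk$ of characteristic $0$, with homological degrees and the Koszul sign rule. Algebras need not have a unit, and operads are symmetric. We write $s$ for the suspension, $S$ for the graded symmetric algebra, $S^+$ for its augmentation ideal, and $\calF(X)$ for the free operad on $X$. Our reference for operads is \cite{LV12}.

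\section{$F$-manifold algebras and their operad}\label{sec:1}

We begin with the definition and two of its direct consequences.

\begin{defn}
Let $A$ carry a symmetric product $\circ$ and a skew-symmetric bracket. With $P$ as in the introduction, put
\[
H(a,b,y,z)=P_{a\circ b}(y,z)-a\circ P_b(y,z)-b\circ P_a(y,z).
\]
Then $A$ is an \emph{$F$-manifold algebra} if $\circ$ is associative, the bracket satisfies the Jacobi identity, and $H=0$. In this case $\circ$ is called an \emph{$F$-manifold product} on the Lie algebra $A$. The operad defined by these generators and relations is denoted by $\FMan$.
\end{defn}

\begin{prop}\label{prop:skew}
Suppose that $\circ$ is associative.
\begin{enumerate}[(i)]
\item We have $H(a,b,y,z)=-H(y,z,a,b)$.
\item If $H=0$, then $A\circ A$ is closed under the bracket.
\end{enumerate}
\end{prop}

\begin{proof}
Both claims can be read from the expansion
\begin{align*}
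H(a,b,y,z)={}&[ab,yz]-[ab,y]z-[ab,z]y-a[b,yz]-b[a,yz]\\
&+az[b,y]+ay[b,z]+bz[a,y]+by[a,z],
\end{align*}
in which $\circ$ is written as juxtaposition.
\end{proof}

The Lie algebra $A\circ A$ will play the part that the descendent algebra plays for a Nijenhuis operator.

\section{Cohomology theory of $F$-manifold products}\label{sec:2}

In this section we attach a graded Lie algebra to every Lie algebra. Its relation to $F$-manifold products will be proved in Section~\ref{sec:5}.

\subsection{Series in a free Gerstenhaber algebra}

By a Gerstenhaber algebra we mean a graded commutative algebra with a graded symmetric bracket $\{-,-\}$ of degree $-1$ that satisfies the Jacobi identity and
\[
\{f,gh\}=\{f,g\}h+(-1)^{(|f|+1)|g|}g\{f,h\}.
\]
Unless stated otherwise, a \emph{derivation} is a derivation of both operations. For the bracket this means
\[
D\{f,g\}=(-1)^{|D|}\{Df,g\}+(-1)^{|D|(|f|+1)}\{f,Dg\}.
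\]

Let $V$ be a graded space with homogeneous basis $(e_i)$, and let $R$ be a graded commutative algebra of coefficients. Let $x^i$ be the dual coordinates, and let $c^i$ be further variables with $|c^i|=|x^i|-1$. Consider the free Gerstenhaber algebra on the $x^i$ over $R\ot S(c)$. Thus $R$ and the $c^i$ have zero bracket with everything. The \emph{arity} of a monomial is its number of letters $x^i$ and $c^i$. Denote the completion with respect to arity by $\GG$.

Let $\fw$ be the span of the Lie words of length at least $2$ in the $x^i$. As a commutative algebra, $\GG$ is the completion of
\[
R\ot S(x,c)\ot S(\fw).
\]
The \emph{factors} of a monomial are its factors $x^i$, $c^i$ and $w\in\fw$ in this decomposition. The space $\fw$ is dual to
\[
W(V)=s^{-1}\Lie^c_{\geqslant2}(sV),
\]
where $\Lie^c$ is the cofree conilpotent Lie coalgebra. If $V$ is infinite-dimensional, a series is to be read as a family of multilinear maps on $V$. The operations below are compositions of such maps, so they keep their meaning.

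A series with values in $V$ is called a \emph{vector}, and operators on $\GG$ act on vectors componentwise. Put $\bx=\sum x^i\ot e_i$. For a vector $\bu$, let $D_\bu$ be the continuous $R$-linear derivation that kills the $c^i$ and sends $\bx$ to $\bu$. Let $\delta$ be the derivation with $\delta x^i=c^i$ and $\delta c^i=0$, and put $\bc=\delta\bx$. A vector is \emph{$c$-free} if it does not involve the $c^i$. We shall often use the following count.
\begin{equation}\label{eq:count}
\parbox{0.85\textwidth}{If $\bu$ and $\bv$ have arities $a$ and $b$, then $D_\bu\bv$ has arity $a+b-1$. The same rule holds for the number of factors.}
\end{equation}
The second assertion holds because bracketing a product with a Lie word preserves its number of factors, by the Leibniz rule.

Since the $c^i$ are central, $\delta$ kills $\fw$. It is therefore the de Rham differential of $S(x,c)$. Let $\kappa$ be the $R$-linear derivation of the product alone with $\kappa c^i=x^i$ and $\kappa x^i=\kappa\fw=0$. The operator $N=\delta\kappa+\kappa\delta$ counts the letters outside brackets. Let $\pi$ be the projection onto $\ker N$, the completion of $R\ot S(\fw)$. Put $K=\kappa/N$ on the positive eigenspaces of $N$, and $K=0$ on $\ker N$. Then
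\begin{equation}\label{eq:K}
\delta K+K\delta=1-\pi,\qquad K^2=K\pi=\pi K=\pi\delta=0.
\end{equation}
The operator $K$ preserves the arity and the number of factors, and it kills $c$-free vectors. Its image lies in the ideal $(x)$ that the $x^i$ generate for the product.

\subsection{The Hertling--Manin bracket}

Let $\fg$ be a graded Lie algebra, and take $V=\fg$. Define a derivation $D_0$ by
\begin{equation}\label{eq:D0}
\begin{aligned}
D_0\bx&=\frac{\ad_\bx}{1-e^{-\ad_\bx}}\,\bc=\bc+\tfrac12[\bx,\bc]+\tfrac1{12}[\bx,[\bx,\bc]]+\cdots,\\
D_0\bc&=-\tfrac12[\bc,\bc].
\end{aligned}
\end{equation}
With coefficients in the enveloping algebra, the formula for the derivative of the exponential gives $D_0e^\bx=e^\bx\bc$. Since $D_0\bc=-\bc^2$, it follows that $D_0^2=0$.

The commutator $[D_0,D_\bu]$ kills $\bc$, so it equals $D_{\nabla\bu}$ for a vector $\nabla\bu$. We have $\nabla^2=0$ and $\nabla=\delta+B$, where $B$ raises the arity, and raises the degree in $c$ by exactly one. Call $\bu$ \emph{invariant} if it is $c$-free, has no terms of arity less than $2$, and satisfies $\nabla\bu=0$. Let
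\[
\fh(\fg)=\Hom\big(S^+(W(\fg)),\fg\big)
\]
be the space of vectors without constant term in the image of $\pi$.

\begin{lem}\label{lem:inv}
The map $\pi$ is a bijection from the invariant vectors to $\fh(\fg)$. Its inverse is $\bv\mapsto\widetilde\bv=\sum_{j\geqslant0}(-KB)^j\bv$.
\end{lem}

\begin{proof}
If $\bu$ is invariant, then $\bu-\pi\bu=K\delta\bu=-KB\bu$. Hence $\bu=\widetilde{\pi\bu}$.

Conversely, $\widetilde\bv$ is $c$-free and $\pi\widetilde\bv=\bv$. The vector $\be=\nabla\widetilde\bv$ is linear in $c$, so $\pi\be=0$. Moreover $K\be=\widetilde\bv-\bv+KB\widetilde\bv=0$. By \eqref{eq:K} and $\nabla\be=0$, we get $\be=K\delta\be=-KB\be$. As $B$ raises the arity, $\be=0$.
\end{proof}

The derivations $D_\bu$ with $\bu$ invariant are closed under the commutator. The following formula therefore defines a graded Lie algebra.

\begin{defn}
The \emph{Hertling--Manin bracket} on $\fh(\fg)$ is
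\[
[\bu,\bv]_\HM=\pi\big(D_{\widetilde\bu}\widetilde\bv-(-1)^{|\bu||\bv|}D_{\widetilde\bv}\widetilde\bu\big).
\]
\end{defn}

This is a bracket of invariant derivations on the formal group of $\fg$. The Fr\"olicher--Nijenhuis bracket \cite{FN56} on $\Hom(\Lambda\fg,\fg)$ arises in the same way, with differential forms in place of the free Gerstenhaber algebra.

If $\fg$ lies in degree $0$, then $\fh(\fg)_{-1}=\Hom(S^2\fg,\fg)$.

\begin{prop}\label{prop:MC}
Let $\fg$ be a Lie algebra in degree $0$. A symmetric product $\bbm\in\fh(\fg)_{-1}$ is an $F$-manifold product if and only if $[\bbm,\bbm]_\HM=0$.
\end{prop}

This is a special case of Proposition~\ref{prop:dgLie} below.

\begin{defn}\label{def:CHM}
Let $A$ be an $F$-manifold algebra with product $\bbm$. The \emph{cochain complex of the $F$-manifold product} is $\rC^q_\HM(A)=\fh(A)_{1-q}$, with differential $[\bbm,-]_\HM$. Its cohomology is denoted by $\rH^\bullet_\HM(A)$.
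\end{defn}

\section{The Koszul dual homotopy cooperad of the operad for $F$-manifold algebras}\label{sec:3}

Let $X=L\oplus M$ be the graded $\mathbb S$-module with Schur functors
\[
L(V)=s^{-2}S^{\geqslant2}(sV),\qquad M(V)=s^{-1}S^+(W(V)).
\]
These are the generators found in \cite{Dot19}. The module $L$ consists of one skew-symmetric operation $l_p$ of degree $p-2$ for each $p\geqslant2$. The module $M$ consists of operations $m_{n_1,\dots,n_k}$ with $k\geqslant1$ blocks of inputs, of sizes $n_i\geqslant2$. They vanish on signed shuffles within each block and are graded symmetric in the blocks. Their degree is $n-k-1$, where $n=\sum n_i$. We write $l_2=[-,-]$ and $m_2=\circ$.

A coaugmented homotopy cooperad structure on $\bfk\oplus sX$ amounts to a square-zero derivation $\partial$ of $\calF(X)$ of degree $-1$; see \cite{MV09}. We now construct $\partial$.

To keep track of signs we use a generic algebra. Take $V=\bfk^r$ in degree $0$, and let $R$ be the free graded commutative algebra on the structure constants of an action of $X$ on $V$. Every $\varphi\in\calF(X)(n)$ then has components $\varphi^i_{j_1\dots j_n}\in R$. These determine $\varphi$ once $r\geqslant2n$, because labelling the edges by distinct indices turns different trees into different monomials. There are two tautological vectors, of degrees $-2$ and $-1$:
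\[
\ell(\bc)=\sum_{p\geqslant2}\frac1{p!}\,l^i_{j_1\dots j_p}c^{j_1}\cdots c^{j_p}\ot e_i,\qquad
\bbm=\sum_w m^i_w\,w\ot e_i .
\]
Here $w$ runs through a basis of $S^+(\fw)$, and repeated indices are summed.

Call a vector \emph{operadic} if it is a sum of terms $\varphi^i_{j_1\dots j_n}\,f\ot e_i$, where $\varphi\in\calF(X)(n)$ and $f$ is a Gerstenhaber monomial whose letters carry the indices $j_1,\dots,j_n$. The operators $\delta$, $K$ and $\pi$ act only on $f$. Substituting an operadic vector for a letter replaces $\varphi$ by a partial composite. Hence all formulas below are formulas in $\calF(X)$, independent of $r$, and they may be evaluated in any $\calF(X)$-algebra.

Let $\lambda$ be the $R$-linear derivation with $\lambda\bx=0$ and $\lambda\bc=-\ell(\bc)$. Consider the equation
\begin{equation}\label{eq:rec}
\bg=\bbm+K\big(\ell(\bc)-\Gamma\bg\big),\qquad\text{where }\Gamma=\lambda+D_\bg,
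\end{equation}
for a vector $\bg$ of degree $-1$ with terms of arity at least $2$. The arity $n$ part of $\Gamma\bg$ involves $\bg$ only in smaller arities, so there is exactly one solution. It satisfies
\begin{equation}\label{eq:gauge}
K\bg=0,\qquad\pi\bg=\bbm,\qquad K\delta\bg=\bg-\bbm\in(x).
\end{equation}

The solution is a sum $\bg=\sum_t\bg_t$ over planar binary rooted trees. For the tree $|$ with one leaf, and for the grafting $t=t'\vee t''$, put
\begin{align*}
\bg_|&=\bbm+K\ell(\bc),&\Gamma_|&=\lambda+D_{\bg_|},\\
\bg_t&=-K(\Gamma_{t'}\bg_{t''}),&\Gamma_t&=D_{\bg_t}.
\end{align*}

\begin{defn}\label{def:diff}
Let $\partial$ be the derivation of $\calF(X)$ given on generators by
\begin{equation}\label{eq:diff}
\partial\ell(\bc)=-\lambda\ell(\bc),\qquad
\partial\bbm=-\pi(\Gamma\bg)=-\sum_{t',t''}\pi\big(\Gamma_{t'}\bg_{t''}\big).
\end{equation}
\end{defn}

The first formula is the usual differential of the operad $\Lie_\infty=\calF(L)$. In the second, a pair of trees with $j$ leaves in total contributes composites of exactly $j$ generators. So the sum is finite in each arity, and $\partial$ is decomposable.

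The derivation $\partial$ acts on $R$, and hence on $\GG$ through the coefficients. It anticommutes with $K$ and commutes with $\pi$.

\begin{prop}\label{prop:sq}
The derivation $\calD=\partial+\delta+\Gamma$ of $\GG$ satisfies $\calD^2=0$. In particular $\partial^2=0$.
\end{prop}

\begin{proof}
By definition, $\calD^2\bc=-(\partial+\lambda)\ell(\bc)=0$. Put
\[
\be=\calD^2\bx=-\ell(\bc)+\partial\bg+\delta\bg+\Gamma\bg .
\]
From \eqref{eq:K}, \eqref{eq:rec}, \eqref{eq:gauge} and \eqref{eq:diff} we obtain
\begin{align*}
\pi\be&=\partial\bbm+\pi(\Gamma\bg)=0,\\
K\be&=-K\big(\ell(\bc)-\Gamma\bg\big)-\partial K\bg+K\delta\bg=0 .
\end{align*}
Hence $\be=K\delta\be$.

The derivation $\calD^2-\partial^2$ is $R$-linear, kills $\bc$, and sends $\bx$ to $\be$. So $\calD^2=\partial^2+D_\be$, and
\begin{equation}\label{eq:bianchi}
(\partial+\delta+\Gamma)\be=\calD^2(\bc+\bg)=\partial^2\bg+D_\be\bg .
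\end{equation}
Apply $K$. Since $K\partial\be=-\partial K\be=0$ and $K\partial^2\bg=\partial^2K\bg=0$, we find
\[
\be=K\big(D_\be\bg-\Gamma\be\big).
\]
In arity $n$ the right-hand side involves $\be$ only in smaller arities. Thus $\be=0$.

Now \eqref{eq:bianchi} gives $\partial^2\bg=0$, and applying $\pi$ gives $\partial^2\bbm=0$. Finally, $\partial^2\ell(\bc)=\calD^2\ell(\bc)=-\calD^3\bc=0$.
\end{proof}

\begin{defn}
The homotopy cooperad $\bfk\oplus sX$ determined by $\partial$ is called the \emph{Koszul dual homotopy cooperad} of $\FMan$, and is denoted by $\FMan^\ac$.
\end{defn}

The name will be justified by Theorem~\ref{thm:main}. For its proof we need a second form of the differential, which isolates the trees with an operation $l_p$ at the root. It is a homotopy version of Proposition~\ref{prop:skew}(ii).

Write $\bu^{(k)}$ for the part of a vector $\bu$ with $k$ factors. Thus $\bbm^{(k)}$ collects the generators with $k$ blocks. Every term of $\bg-\bbm$ has a factor $x^i$ and arity at least $2$, so
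\begin{equation}\label{eq:g1}
\bg^{(1)}=\bbm^{(1)}.
\end{equation}
Let $\sigma\colon\GG\to\pi\GG$ be the morphism of commutative $R$-algebras with $\sigma\bx=0$ and $\sigma\bc=-\bbm$ that fixes $\fw$. The restriction $\overline D$ of $\sigma\Gamma$ to $\pi\GG$ is a derivation of the product.

\begin{prop}\label{prop:shape}
We have
\begin{equation}\label{eq:shape}
\partial\bbm=\ell(-\bbm)-\overline D\bbm .
\end{equation}
For $w\in\fw$, the difference $\overline Dw-D_{\bbm^{(1)}}w$ is a sum of terms with at least two factors.
\end{prop}

\begin{proof}
By \eqref{eq:gauge}, $\calD\bx\equiv\bc+\bbm$ modulo $(x)$. So $\sigma$ kills both $\bx$ and $\calD\bx$. By the Leibniz rule, $\sigma\calD$ vanishes on $(x)$. Therefore
\[
0=\sigma\calD^2\bx=\sigma\calD(\bc+\bbm)=-\ell(-\bbm)+\partial\bbm+\overline D\bbm .
\]
For the last claim, note that $\Gamma w=D_\bg w$ and that $\sigma$ does not decrease the number of factors. Now use \eqref{eq:count} and \eqref{eq:g1}.
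\end{proof}

For one or two blocks the sum over trees is short. Put $\omega^{ij}=\{x^i,x^j\}=\omega^{ji}$. We normalize the generators so that their terms in $\bbm$ are
\[
\bbm_2=\tfrac12\,\omega^{ij}\,e_i\circ e_j,\qquad
\bbm_{2,2}=\tfrac18\,m_{2,2}(e_p,e_q\,|\,e_i,e_j)\,\omega^{pq}\omega^{ij}.
\]

\begin{prop}\label{prop:low}
\begin{enumerate}[(i)]
\item We have $\partial\bbm^{(1)}=-D_{\bbm^{(1)}}\bbm^{(1)}$. That is, the generators with one block span the operad of $C_\infty$-algebras.
\item Put $\bp=-\tfrac12K\big(D_{[\bx,\bc]}\bbm^{(1)}+[\bbm^{(1)},\bc]\big)$. Then
\[
\partial\bbm^{(2)}=-D_{\bbm^{(1)}}\bbm^{(2)}-D_{\bbm^{(2)}}\bbm^{(1)}-\pi\big(D_\bp\bbm^{(1)}+D_{\bbm^{(1)}}\bp\big).
\]
\item We have $\partial m_{2,2}(a,b\,|\,y,z)=\tfrac12\big(H(a,b,y,z)-H(y,z,a,b)\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from \eqref{eq:count} and \eqref{eq:g1}.

For (ii), the part of \eqref{eq:rec} with two factors is
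\[
\bg^{(2)}=\bbm^{(2)}+\tfrac12[\bx,\bc]-K\big(D_{\bbm^{(1)}}\bg^{(2)}+D_{\bg^{(2)}}\bbm^{(1)}\big).
\]
As $\bp$ is $c$-free and $K$ kills $c$-free vectors, its solution is $\bg^{(2)}=\bbm^{(2)}+\frac12[\bx,\bc]+\bp$. Insert this in \eqref{eq:diff}, where $\pi$ removes the terms containing $c$.

For (iii), observe that every odd $R$-linear derivation $D$ satisfies
\begin{equation}\label{eq:Dm2}
D\bbm_2=-e_i\circ\{x^i,D\bx\}.
\end{equation}
Hence
\begin{equation}\label{eq:wc}
\begin{aligned}
\tfrac12\big(D_{[\bx,\bc]}\bbm_2+[\bbm_2,\bc]\big)
&=\omega^{ij}c^k\big(-\tfrac12e_i\circ[e_j,e_k]+\tfrac14[e_i\circ e_j,e_k]\big)\\
&=-\tfrac14\,\omega^{ij}c^k\,P_{e_k}(e_i,e_j).
\end{aligned}
\end{equation}
Since $K(\omega^{ij}c^k)=-\omega^{ij}x^k$, the arity $3$ part of $\bp$ is $\bp_3=-\frac14\omega^{ij}x^kP_{e_k}(e_i,e_j)$. It follows that
\begin{align*}
\pi D_{\bp_3}\bbm_2&=-\tfrac14\,\omega^{ij}\omega^{pq}\,e_p\circ P_{e_q}(e_i,e_j),\\
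\pi D_{\bbm_2}\bp_3&=\tfrac18\,\omega^{ij}\omega^{pq}\,P_{e_p\circ e_q}(e_i,e_j).
\end{align*}
The first two terms in (ii) have arity at least $5$. As the $\omega^{ij}$ are odd, we obtain
\[
\partial\bbm_{2,2}=\tfrac18\,\omega^{pq}\omega^{ij}\,H(e_p,e_q,e_i,e_j).
\]
Comparing coefficients gives (iii).
\end{proof}

\section{The minimal model of the operad for $F$-manifold algebras}\label{sec:4}

We now prove that the cobar construction of $\FMan^\ac$ resolves $\FMan$, and then describe its algebras.

\subsection{The minimal model}

\begin{defn}
The \emph{dg operad for homotopy $F$-manifold algebras} is $\FMan_\infty=\Omega(\FMan^\ac)=(\calF(X),\partial)$.
\end{defn}

Following \cite{DCV13}, a \emph{minimal model} of an operad is a quasi-free dg operad with a surjective quasi-isomorphism onto it, subject to two conditions. The differential must be decomposable. The generators must also admit a grading by positive integers such that the differential of each generator involves only generators of lower grade.

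We use three classical facts, for which see \cite{LV12}.
\begin{enumerate}[(F1)]
\item The morphism $\Lie_\infty\to\Lie$ is a quasi-isomorphism.
\item For a complex $Y$, the canonical map from the associative cobar construction $T(s^{-1}S^+(sY))$ to $S(Y)$ is a quasi-isomorphism.
\item The Harrison complex $s^{-1}\Lie^c(sS^+(Z))$ of a free commutative algebra has homology $Z$, concentrated in word length $1$.
\end{enumerate}

\begin{thm}\label{thm:main}
The dg operad $\FMan_\infty$ is the minimal model of $\FMan$.
\end{thm}

\begin{proof}
The differential is decomposable, and the arity provides the required grading of the generators.

The generators of degree $0$ are $l_2$ and $m_2$. Those of degree $1$ are $l_3$, $m_3$ and $m_{2,2}$. The boundaries of $l_3$ and $m_3$ span the Jacobi and associativity relations. Modulo associativity, $\partial m_{2,2}$ is $H$, by Propositions~\ref{prop:low} and~\ref{prop:skew}. Hence $\rH_0(\FMan_\infty)=\FMan$.

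It remains to show that there is no higher homology. Let $U$ be a finite-dimensional space in degree $0$, and let $A=\FMan_\infty(U)$ be the free algebra. We call the number of letters from $U$ the \emph{weight}. Each weight space of $A$ is finite-dimensional. In characteristic $0$ it suffices to prove that $\rH_{>0}(A)=0$ for every $U$.

By Proposition~\ref{prop:low}(i), $A$ is a $C_\infty$-algebra. Its Harrison complex $s^{-1}\Lie^c(sA)$ contains $A$ as a subcomplex, and the quotient is $W(A)$. Put
\[
Y=s^{-1}W(A),\qquad C=sU\oplus S^+(sY).
\]
We regard $C$ as a cocommutative dg coalgebra, with zero coproduct on $sU$.

\smallskip
\emph{Step 1: the leading terms.} Cut a tree just below its lowest $M$-vertices, and at the leaves that have no $M$-vertex below them. The lower piece has only $L$-vertices. Each upper piece is either a leaf or a tree with root in $M$. This identifies the graded space $A$ with
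\[
\Lie_\infty\big(U\oplus s^{-1}S^+(W(A))\big)=\Lie_\infty(s^{-1}C).
\]
Define $b=1$ on $U$ and $b=k$ on $s^{-1}S^k(W(A))$, and let $b$ be additive over the upper pieces. Let $F_jA$ be the span of the trees with $b\leqslant j$.

By \eqref{eq:shape}, the differential of $A$ is the sum of the following terms.
\begin{enumerate}[(a)]
\item The differential of $\Lie_\infty$, applied to the lower piece.
\item The differential of $A$, applied to the inputs of a lowest $M$-vertex.
\item The term $\ell(-\bbm)$, applied to a lowest $M$-vertex. It distributes the blocks of that vertex among $p$ new $M$-vertices, joined by $l_p$.
\item The term $-\overline D\bbm$, applied to a lowest $M$-vertex. It leaves an $M$-vertex at the root of the upper piece.
\end{enumerate}
The terms (a), (b) and (c) preserve $b$. By Proposition~\ref{prop:shape}, the term (d) is the Harrison differential applied to one block, plus terms in which the new root has fewer blocks.

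So the $F_jA$ are subcomplexes. In the associated graded complex, (b) and (d) make up the differential of $C$, and (c) is the twisting term given by the iterated coproducts of $C$. Thus $\operatorname{gr}A$ is the $L_\infty$ cobar construction $\Omega C$ of $C$. Moreover $F_1A=U\oplus Y$, where $Y$ is embedded by the operations with one block.

\smallskip
\emph{Step 2: if $\rH(Y)$ is concentrated in degree $0$ in weights $\leqslant n$, then so is $\rH(A)$, and $\rH_0(Y)\to\rH_0(A)$ is injective in these weights.}

The natural map from $\Omega C$ to the Lie cobar construction $\Lie(s^{-1}C)$ is a quasi-isomorphism. To see this, filter by the number of factors $s^{-1}C$, which is bounded in each weight, and use (F1) and the K\"unneth formula.

By the Poincar\'e--Birkhoff--Witt theorem, the complex $\Lie(s^{-1}C)$ is a direct summand of its enveloping algebra. The latter is the free product
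\[
T(s^{-1}C)=T(U)*T(s^{-1}S^+(sY)).
\]
A free product of augmented dg algebras is a direct sum of tensor products of their augmentation ideals. By (F2), the homology of $T(s^{-1}C)$ is therefore $T(U)*S(\rH(Y))$. In weights $\leqslant n$ it lies in degree $0$.

Consequently, in these weights every $F_jA/F_{j-1}A$ has homology only in degree $0$. The same then holds for $A$ and for $A/F_1A$. In particular $\rH_0(F_1A)\to\rH_0(A)$ is injective, which proves the claim.

\smallskip
\emph{Step 3: induction on the weight.} We prove the following statement for all $n\geqslant0$.
\begin{quote}
$(*_n)$ In weights $\leqslant n$, the homology of $A$ lies in degree $0$. Furthermore, there is a weight-graded subspace $Z\subseteq\rH_0(A)$, lying in weights $\leqslant n$, such that multiplication $S^+(Z)\to\rH_0(A)$ is bijective in weights $\leqslant n$.
\end{quote}
The statement $(*_0)$ is empty. Assume $(*_{n-1})$, and filter $Y$ by word length. The first page of the spectral sequence is $s^{-2}\Lie^c_{\geqslant2}(s\rH(A))$, with the Harrison differential of $\rH(A)$.

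A word of weight $\leqslant n$ has at least two letters, so each letter has weight $<n$. The differential is nonzero only on words with at least three letters, so each product that it forms also has weight $<n$. Hence, in weights $\leqslant n$, this page is the Harrison complex of $S^+(Z)$ truncated to lengths $\geqslant2$.

By (F3), its homology is concentrated in length $2$, which is degree $0$, and multiplication identifies it with $S^{\geqslant2}(Z)$. Thus, in weights $\leqslant n$,
\[
\rH(Y)=\rH_0(Y)\cong S^{\geqslant2}(Z).
\]
The embedding $Y\to A$ sends a word $(a,b)$ to $\pm a\circ b$. So it induces, up to sign, the multiplication map $S^{\geqslant2}(Z)\to\rH_0(A)$.

By Step 2, $\rH(A)$ lies in degree $0$ in weight $n$, and this multiplication map is injective there. Adjoin to $Z$ a complement of its image in weight $n$. This proves $(*_n)$, and the theorem follows.
\end{proof}

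\begin{cor}
The Quillen homology of $\FMan$ is $X$, up to the conventional shift, as a graded $\mathbb S$-module. Every free $F$-manifold algebra on finitely many generators is free as a commutative algebra.
\end{cor}

\begin{proof}
The first claim follows from minimality, and the second from $(*_n)$.
\end{proof}

\subsection{Homotopy $F$-manifold algebras}

\begin{defn}
A \emph{homotopy $F$-manifold algebra} is a complex $V$ with a morphism of dg operads $\FMan_\infty\to\End_V$.
\end{defn}

Explicitly, it is a family of operations $l_p$ and $m_{n_1,\dots,n_k}$ on $V$ that satisfy \eqref{eq:diff}, with $\partial$ read as the differential of $\End_V$. The $l_p$ form an $L_\infty$-structure, and the $m_n$ form a $C_\infty$-structure. By Proposition~\ref{prop:low}, the operation $m_{2,2}$ is a homotopy for the skew-symmetrized Hertling--Manin relation. The operations $m_{p,q}$ are homotopies for its extensions to the higher products. In particular, $\rH(V)$ is a graded $F$-manifold algebra.

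\section{From the minimal model to the deformation complex}\label{sec:5}

\subsection{The $L_\infty$-algebra and the cohomology of an $F$-manifold algebra}

For a quasi-free operad $(\calF(X),\partial)$ and a complex $V$, the space
\[
\mathfrak C_\FM(V)=\prod_n\Hom_{\mathbb S_n}\big(sX(n),\End_V(n)\big)
\]
is an $L_\infty$-algebra whose Maurer--Cartan elements are the morphisms of dg operads $\calF(X)\to\End_V$ \cite{VdL,MV09}. For $j\geqslant2$, its $j$-th bracket is dual to the part of $\partial$ with $j$ vertices. In our case this part consists of the $L_\infty$ differential, which occurs only for $j=2$, and of the terms of \eqref{eq:diff} with $j$ leaves. If $V$ lies in degree $0$, the Maurer--Cartan elements are the $F$-manifold algebra structures on $V$, by Theorem~\ref{thm:main}.

Let $A$ be an $F$-manifold algebra, with structure morphism $\alpha\colon\FMan_\infty\to\End_A$. Twisting by $\alpha$ gives, up to signs and a shift, the following complex in degrees $q\geqslant2$.

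\begin{defn}
For $q\geqslant2$, put
\[
\rC^q_\FM(A)=\Hom_{\mathbb S}(X_{q-2},\End_A)=\Hom(\Lambda^qA,A)\oplus\rC^q_\HM(A).
\]
A cochain $\beta$ extends uniquely to a derivation $\theta_\beta\colon\calF(X)\to\End_A$ along $\alpha$. Its coboundary $d\beta$ is the restriction of $\theta_\beta\partial$ to $X$. Put also $\rC^1_\FM(A)=\End(A)$, with coboundary given by the action of $\End(A)$ on the bracket and the product. The cohomology $\rH^\bullet_\FM(A)$ is called the \emph{cohomology of the $F$-manifold algebra $A$}.
\end{defn}

The relations of $\FMan$ are generated by $\partial X_1$. So the $2$-cocycles are exactly the first-order deformations of the bracket and the product, and the $2$-coboundaries are the trivial ones. Thus $\rH^2_\FM(A)$ classifies first-order deformations.

\subsection{Realising $F$-manifold products as Maurer--Cartan elements}

When the Lie structure is strict and fixed, all higher brackets disappear.

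\begin{prop}\label{prop:dgLie}
Let $\fg$ be a dg Lie algebra. The homotopy $F$-manifold structures on $\fg$ in which $l_2$ is the given bracket and $l_p=0$ for $p\geqslant3$ are the elements $\bbm\in\fh(\fg)_{-1}$ with
\[
d_\fg\bbm+\tfrac12[\bbm,\bbm]_\HM=0 .
\]
Here $d_\fg$ is the differential induced on $\fh(\fg)$.
\end{prop}

\begin{proof}
Let $\bbm\in\fh(\fg)_{-1}$ be arbitrary. Put $\ba=D_0\bx-\bc$ and $\bg=\ba+\widetilde\bbm$. We have $\kappa\ba=0$, because $\ad_\bx\bx=0$. So $K\bg=0$ and $\pi\bg=\bbm$.

With $\Gamma=\lambda+D_\bg$ we have $\delta+\Gamma=D_0+D_{\widetilde\bbm}$. Since $D_0^2=0$ and $\widetilde\bbm$ is invariant, applying the square of this derivation to $\bx$ gives
\[
-\ell(\bc)+\delta\bg+\Gamma\bg=D_{\widetilde\bbm}\widetilde\bbm .
\]
The right-hand side is $c$-free. Applying $K$ therefore shows that $\bg$ is the solution of \eqref{eq:rec}. Applying $\pi$ gives
\begin{equation}\label{eq:quad}
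\pi(\Gamma\bg)=\tfrac12[\bbm,\bbm]_\HM .
\end{equation}
The first equation in \eqref{eq:diff} holds by assumption, and the second becomes the stated one.
\end{proof}

For $\fg$ in degree $0$, this and Theorem~\ref{thm:main} prove Proposition~\ref{prop:MC}.

\begin{cor}
Let $A$ be an $F$-manifold algebra. The subspace $\rC^\bullet_\HM(A)$ of $\rC^\bullet_\FM(A)$ is a subcomplex, and its differential agrees up to sign with that of Definition~\ref{def:CHM}. There is a long exact sequence
\[
\cdots\to\rH^q_\HM(A)\to\rH^q_\FM(A)\to\rH^q_\Lie(A,A)\to\rH^{q+1}_\HM(A)\to\cdots,
\]
where $\rH_\Lie$ is computed from the Chevalley--Eilenberg complex in degrees $\geqslant1$.
\end{cor}

\begin{proof}
The suboperad $\Lie_\infty$ is stable under $\partial$. This gives the subcomplex and identifies the quotient. The identity \eqref{eq:quad} holds over any ring of coefficients $R$. Apply it to $\bbm+\varepsilon\beta$, where $\varepsilon^2=0$ and $\varepsilon\beta$ has degree $-1$, and take the coefficient of $\varepsilon$.
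\end{proof}

\section{Homotopy $F$-manifold algebras and pre-Lie algebras}\label{sec:6}

A pre-Lie algebra has a product satisfying
\begin{equation}\label{eq:prelie}
a\cdot(b\cdot z)-b\cdot(a\cdot z)=(a\cdot b-b\cdot a)\cdot z .
\end{equation}
Dotsenko \cite{Dot19} proved that $\FMan$ is the associated graded operad of $\PreLie$ for the filtration by powers of the ideal generated by the commutator. In this section we lift that theorem to resolutions.

Let $\Delta$ be the Chevalley--Eilenberg boundary operator on $\GG$. It is $R\ot S(c)$-linear, vanishes on $1$, on the $x^i$ and on $\fw$, and satisfies
\[
\Delta(fg)=\Delta(f)g+(-1)^{|f|}f\Delta(g)+\{f,g\}.
\]
It squares to zero and is a derivation of the bracket. The displayed rule shows that $[\Delta,D]$ is a derivation whenever $D$ is one. The operator $\Delta$ preserves the arity and raises the number of brackets by one.

Let $\hbar$ be a variable of degree $0$. Replace \eqref{eq:rec} and the second formula in \eqref{eq:diff} by
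\begin{equation}\label{eq:hbar}
\bg=\bbm+K\big(\ell(\bc)-\Gamma\bg-\hbar\Delta\bg\big),\qquad
\partial_\hbar\bbm=-\pi\big(\Gamma\bg+\hbar\Delta\bg\big),
\end{equation}
and let $\partial_\hbar=\partial$ on $L$. The first equation is solved by induction on the arity and then on the number of brackets. We obtain a derivation $\partial_\hbar$ of $\calF(X)[\hbar]$ that reduces to $\partial$ modulo $\hbar$.

\begin{thm}\label{thm:hbar}
\begin{enumerate}[(i)]
\item We have $\partial_\hbar^2=0$.
\item The homology of $(\calF(X)[\hbar],\partial_\hbar)$ is an operad $\calP_\hbar$ concentrated in degree $0$. It is free as a $\bfk[\hbar]$-module, and $\calP_\hbar/\hbar\calP_\hbar=\FMan$.
\item The formula $a\cdot b=a\circ b+\frac\hbar2[a,b]$ defines an isomorphism
\[
\PreLie\ot\bfk[\hbar^{\pm1}]\cong\calP_\hbar[\hbar^{-1}].
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $\calD=\partial_\hbar+\delta+\Gamma+\hbar\Delta$. By the properties of $\Delta$, its square is a derivation, and $\calD^2\bc=0$. As in the proof of Proposition~\ref{prop:sq}, the vector $\be=\calD^2\bx$ satisfies $\pi\be=K\be=0$, and $\calD^2=\partial_\hbar^2+D_\be$. Applying $K$ to $\calD\be=\calD^2\bg$ now gives
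\[
\be=K\big(D_\be\bg-\Gamma\be-\hbar\Delta\be\big).
\]
Induction on the arity and the number of brackets gives $\be=0$. Then $\partial_\hbar^2\bg=0$, and so $\partial_\hbar^2\bbm=0$.

\smallskip
(ii) Introduce a further grading in which $l_p$ has grade $0$, the generator $m_{n_1,\dots,n_k}$ has grade $\sum(n_i-1)$, and $\hbar$ has grade $1$. In every term of $\bg$, the grade of the coefficient equals the number of Gerstenhaber brackets in the monomial. This holds for $\bbm$ and $K\ell(\bc)$, and the recursion preserves it. Hence $\partial_\hbar$ preserves the grade.

Consider the long exact sequence for multiplication by $\hbar$. By Theorem~\ref{thm:main}, $\hbar$ is surjective on $\rH_i$ for $i\geqslant1$, and injective on $\rH_0$ with cokernel $\FMan$. The grades are non-negative, so $\rH_i=0$ for $i\geqslant1$. In each arity, $\rH_0$ is finitely generated and graded without $\hbar$-torsion, and therefore free.

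\smallskip
(iii) We first compute the relations given by $m_3$, modulo the Jacobi identity. The arity $2$ part of $\bg$ is still $\bbm_2+\frac12[\bx,\bc]$. The part of $\bg$ without Gerstenhaber brackets does not depend on $\bbm$ or $\hbar$. By \eqref{eq:D0} and the proof of Proposition~\ref{prop:dgLie}, in arity $3$ it is $\frac1{12}[\bx,[\bx,\bc]]$.

Together with \eqref{eq:wc}, this shows that the terms of type $\omega c$ in $\Gamma\bg+\hbar\Delta\bg$ are $\omega^{ij}c^kB_{ijk}$, where
\[
B_{ijk}=-\tfrac14P_{e_k}(e_i,e_j)+\tfrac\hbar{12}[e_i,[e_j,e_k]].
\]
So the terms of type $\omega x$ in $\bg$ are $\omega^{ij}x^kB_{ijk}$. We have $\Delta(\omega^{ij}x^k)=\{x^k,\omega^{ij}\}$. Using also \eqref{eq:Dm2}, we find that the arity $3$ part of $\partial_\hbar\bbm$ is $\frac12\{x^k,\omega^{ij}\}\,T(e_k;e_i,e_j)$, where
\[
T(a;b,z)=a\circ(b\circ z)+\tfrac\hbar2P_a(b,z)-\tfrac{\hbar^2}{12}\big([b,[z,a]]+[z,[b,a]]\big).
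\]
The elements $\{x^k,\omega^{ij}\}$ span $(V^*\ot S^2V^*)/S^3V^*$. The relations therefore say that $T$ is totally symmetric, that is, $T(a;b,z)=T(b;a,z)$. Modulo the Jacobi identity, the difference of the two sides is
\[
a(bz)-b(az)+\tfrac\hbar2\big([a,bz]-[b,az]+a[b,z]-b[a,z]-2[a,b]z\big)-\tfrac{\hbar^2}4[[a,b],z],
\]
with $\circ$ written as juxtaposition. This is also the difference of the two sides of \eqref{eq:prelie} for $a\cdot b=a\circ b+\frac\hbar2[a,b]$.

Next we treat $m_{2,2}$. Since $K\Delta\bbm=0$ and $\Delta K\ell(\bc)=0$, the part of $\partial_\hbar\bbm$ that is linear in the generators is $-\hbar\Delta\bbm$. On products of two words of length $2$, the map $\Delta$ is the bracket. It is injective there, as one sees inside the tensor algebra. Dually, we can write
\[
\hbar\,m_{2,2}=\partial_\hbar\mu+\nu,
\]
where $\mu$ is a generator of arity $4$ with one block, and $\nu$ is decomposable of degree $1$. Each term of $\nu$ is a composite of $l_3$ or $m_3$ with a binary generator. So $\hbar\,\partial_\hbar m_{2,2}=\partial_\hbar\nu$ lies in the ideal generated by $\partial_\hbar l_3$ and $\partial_\hbar m_3$.

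After $\hbar$ is inverted, the operation $\cdot$ generates $\calP_\hbar$, and the defining relations reduce to \eqref{eq:prelie} and the Jacobi identity. The latter follows from \eqref{eq:prelie}. This proves (iii).
\end{proof}

By (ii) and (iii), $\calP_\hbar$ is the suboperad of $\PreLie\ot\bfk[\hbar^{\pm1}]$ generated over $\bfk[\hbar]$ by the symmetrized product and by $\hbar^{-1}$ times the commutator. It is thus the Rees operad of Dotsenko's filtration, and reduction modulo $\hbar$ recovers his theorem.

Following \cite{LSB20}, a \emph{pre-Lie quantization} of an $F$-manifold algebra $A$ is a $\bfk[[\hbar]]$-bilinear pre-Lie product on $A[[\hbar]]$ such that, for $a,b\in A$,
\[
a\cdot b\equiv a\circ b\pmod\hbar,\qquad a\cdot b-b\cdot a\equiv\hbar[a,b]\pmod{\hbar^2}.
\]
Since $A[[\hbar]]$ has no $\hbar$-torsion, Theorem~\ref{thm:hbar} shows that this is the same as a $\calP_\hbar$-algebra structure on $A[[\hbar]]$ that reduces to the given structure on $A$.

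\begin{cor}
Let $j\geqslant1$. A $\calP_\hbar$-algebra structure on $A[\hbar]/(\hbar^j)$ that reduces to $A$ determines a class in $\rH^3_\FM(A)$. This class vanishes if and only if the structure extends to $A[\hbar]/(\hbar^{j+1})$. In particular, $A$ has a pre-Lie quantization whenever $\rH^3_\FM(A)=0$.
\end{cor}

\begin{proof}
Lift the two binary operations arbitrarily. This gives a morphism of graded operads $\alpha_\hbar\colon\calF(X)[\hbar]\to\End_A[[\hbar]]$ with $\alpha_\hbar\partial_\hbar\equiv0$ modulo $\hbar^j$. The reduction of $\hbar^{-j}\alpha_\hbar\partial_\hbar$ modulo $\hbar$ is a derivation along $\alpha$, so it equals $\theta_o$ for some $o\in\rC^3_\FM(A)$. From $\partial_\hbar^2=0$ we get $\theta_o\partial=0$, that is, $do=0$.

Changing the lifts by $\hbar^j\beta$, with $\beta\in\rC^2_\FM(A)$, replaces $o$ by $o+d\beta$. The lifts define a structure modulo $\hbar^{j+1}$ exactly when $o=0$. This proves the first two claims, and the last follows by induction on $j$.
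\end{proof}

\end{document}
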